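\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed,geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Or}{\mathcal{O}_X}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}

\title{Linearly Convergent Away-Step Conditional Gradient\\ without Geometric Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the minimization of $g(Ex)+\ip{b}{x}$ over a compact convex set $X$ that is accessed through a linear oracle. For polyhedral $X$ and strongly convex $g$, Beck and Shtern \cite{BS} proved that the away-step conditional gradient method converges linearly. Their rate depends on a Hoffman constant and on the vertex-facet distance of $X$, and it can be arbitrarily slow in a fixed dimension. Later conditional gradient rates involve constants of the same kind. We remove these constants by changing how weight is moved between the active vertices, while still calling the oracle only at gradients of convex combinations of its earlier answers. The new method (a) reaches accuracy $\varepsilon$ in $O(r\log(1+LD_E^2/(r\varepsilon)))$ iterations for every $X$, every $b$ and every convex $g$ with $L$-Lipschitz gradient, where $r$ and $D_E$ are the dimension and diameter of $EX$, (b) adapts on polytopes to the dimension of the face exposed by the optimal gradient, and (c) is optimal up to an absolute constant among deterministic linear-oracle methods.
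\end{abstract}

\section{Introduction}
This paper deals with the problem
\begin{equation}\label{P}\tag{P}
f^*=\min_{x\in X}\left\{f(x)\equiv g(Ex)+\ip{b}{x}\right\},
\end{equation}
in which $X\subseteq\R^n$ is compact and convex, $E\in\R^{m\times n}$, $b\in\R^n$, and $g:\R^m\to\R$ is convex with an $L$-Lipschitz gradient. We write $r$ and $D_E$ for the dimension and the diameter of $EX$. When $g$ is $\sigma$-strongly convex, we put $\kappa=L/\sigma$.

The conditional gradient (CG) method \cite{FW} solves \eqref{P} at the rate $O(1/k)$ by minimizing linear functions over $X$. On polytopes, linear rates are available for the away-step variant (ASCG) \cite{Wolfe,GM,LJ} and for the method of Garber and Hazan \cite{GH}. The result we improve is due to Beck and Shtern \cite[Theorem 3.1]{BS}. If $X$ is a polytope of diameter $D$, $g$ is strongly convex and $\nabla f$ is $\rho$-Lipschitz, then the ASCG iterates satisfy
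\begin{equation}\label{eq:BS}
f(x^k)-f^*\le C(1-\alpha^\dag)^{(k-1)/2},\qquad
\alpha^\dag=\min\left\{\frac{\Omega_X^2}{8\rho\kappa_HD^2N^2},\frac12\right\}.
\end{equation}
Here $\Omega_X$ is the vertex-facet distance of $X$, and $N$ is either $n+1$ or the number of vertices. The error bound constant $\kappa_H$ contains the square of a Hoffman constant of $E$, $b$ and the constraints. Both $\kappa_H$ and $C$ grow with $\norm b$ and with the size of $\nabla g$ on $EX$.

Much of the later work sharpens the geometric part of this bound. For strongly convex $f$ (take $E=I$), Lacoste-Julien and Jaggi \cite{LJ} obtained the complexity $O(\kappa(D/\Phi)^2\log(1/\varepsilon))$, where $\Phi$ is the pyramidal width. Pe\~na and Rodr\'iguez \cite{PR} identified $\Phi$ with the facial distance, whose local versions and calculus are developed in \cite{WPP,PW}. Deza, Mart\'inez-Rubio, Pe\~na and Wirth \cite{DMPW} recently proved that $(D/\Phi)^2\ge r/2$ for every $r$-dimensional polytope. There is no upper bound in terms of $r$, and Rademacher and Shu \cite{RS} showed that these condition numbers can be exponentially large even after a random perturbation. Garber \cite{G20,G25} replaced the ambient dimension by that of the optimal face under complementarity conditions, and in \cite{G26} did so without such conditions by using a face-constrained oracle. These linear rates still depend on a quadratic growth constant and on the conditioning of the polytope.

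Cutting-plane methods offer a different route. One can apply Vaidya's method \cite{Vaidya} to the Fenchel dual of \eqref{P} and recover a primal point from an accuracy certificate; see \cite{NOR,LSW,GGD} and also \cite{Gladin}. The number of oracle calls is then the dimension times a logarithm, so this order is not new when arbitrary oracle queries are allowed. Our question is whether a conditional gradient method can attain it. Following Pokutta \cite{Pok}, we call a method \emph{hull-based} if its iterates lie in the convex hull of the starting point and the earlier answers of the oracle, and each query is the gradient of $f$ at a point of that hull. CG, ASCG and the pairwise and fully corrective variants are hull-based.

\medskip\noindent{\bf Contribution.} We introduce the \emph{volumetric away-step conditional gradient} method (VASCG) and prove three results.
\begin{itemize}
\item[(a)] In its basic form the method is hull-based, keeps $O(r)$ points in its representation, and satisfies
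\[
f(x^k)-f^*\le\frac{23LD_E^2}{r\,(e^{k/(10^4r)}-1)}
\]
(Theorem~\ref{thm:main}). In comparison with \eqref{eq:BS}, the vertex-facet distance, the Hoffman constant, $b$ and the size of $\nabla g$ have disappeared, and $N^2$ has become $r$. Neither polyhedrality nor strong convexity is assumed. To our knowledge, no hull-based method was known to have a linear rate depending on the dimension alone. The line search of ASCG is replaced by an unconstrained problem in $O(r)$ variables. For strongly convex $g$ we also give a closed-form version, which uses one gradient per iteration, queries a corrected gradient, and needs $O((r+\kappa)\log(1/\varepsilon))$ iterations. By \cite{DMPW}, the pyramidal width bound is of order at least $r\kappa\log(1/\varepsilon)$ on every polytope.
\item[(b)] On a polytope, the basic method needs only $O(LD_E^2/\delta+s\log(LD_E^2/\varepsilon))$ iterations. Here $s\ge1$ bounds the dimension of the image of the face exposed by the optimal gradient, and $\delta$ is the complementarity gap (Theorem~\ref{thm:face}). This bound does not involve $r$ or $n$. Unlike those of \cite{G20,G25}, it needs no growth condition and no condition number of the polytope.
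\item[(c)] Every deterministic method, hull-based or not, needs $\Omega(r\log(1+LD_E^2/(r\varepsilon)))$ oracle calls, already in the setting of \cite{BS} with $\kappa=1$ (Theorem~\ref{thm:lower}). Thus (a) is optimal up to an absolute constant.
\end{itemize}
A change of method is necessary: Section~\ref{sec:CG} shows that ASCG itself has no linear rate that is uniform in $b$. Our absolute constants are large and have not been optimized, and we make no claim about practical performance.

Several ingredients come from earlier work. The matrix in our analysis is a regularized $\ell_1$ Lewis matrix \cite{Lewis}, computed by the iteration of Cohen and Peng \cite{CP}. Barriers built on such weights were introduced by Lee and Sidford \cite{LS}. Measuring progress by a log-determinant and discarding elements of small leverage are ideas of Vaidya \cite{Vaidya}. Charging drop steps to forward steps is done as in \cite{LJ,BS}.

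\medskip\noindent{\bf Paper layout.} Section~\ref{sec:prelim} collects the preliminaries. Section~\ref{sec:spread} introduces the spread of a representation, which takes the place of the geometric constants. The method is stated in Section~\ref{sec:method} and analyzed in Section~\ref{sec:rate}. Section~\ref{sec:lower} constructs examples on which no deterministic method is faster. Appendix~\ref{app} treats the cost of an iteration.

\medskip\noindent{\bf Notations.} We use $\norm{\cdot}$ for the Euclidean and spectral norms, $\norm{\cdot}_F$ for the Frobenius norm, and $\preceq$ for the semidefinite order. The distance from a point $y$ to a set $\mathcal A$ is $d(y,\mathcal A)$, and $e_j$ is the $j$th unit vector. A \emph{representation} $(U,\mu)$ of $x\in X$ consists of a finite set $U\subseteq X$ of \emph{atoms} and positive weights $\mu_v$, with sum one, such that $x=\sum_{v\in U}\mu_vv$. Weight vectors are extended by zero outside $U$, and $e_p$ is the unit weight at the point $p$. Logarithms are natural unless a base is shown.

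\section{Preliminaries}\label{sec:prelim}
\subsection{Mathematical Preliminaries}
Three elementary matrix inequalities will be needed.

\begin{lemma}\label{lem:matrix}
Let $S$ and $Y$ be symmetric matrices of order $d$.
\begin{itemize}
\item[(a)] If $S,Y\succ0$, then $\tr(SY)-\log\det Y\ge d+\log\det S$.
\item[(b)] If $\norm{S-I}_F\le\frac13$, then $\tr S-d-\log\det S\le\frac23\norm{S-I}_F^2$.
\item[(c)] If unit vectors $u_i$ and numbers $w_i>0$ satisfy $\sum_iw_iu_iu_i^T\preceq I$, then $\norm{\sum_it_iu_iu_i^T}_F^2\le\sum_it_i^2/w_i$ for all real $t_i$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), apply $t\ge1+\log t$ to the eigenvalues of $S^{1/2}YS^{1/2}$. For (b), each eigenvalue $t$ of $S-I$ has $|t|\le\frac13$, so $t-\log(1+t)\le\frac{t^2}2+\frac{|t|^3}{3(1-|t|)}\le\frac23t^2$. For (c), put $B=\sum_it_iu_iu_i^T$. By the Cauchy--Schwarz inequality,
\[
\norm B_F^2=\sum_it_iu_i^TBu_i\le\Big(\sum_i\frac{t_i^2}{w_i}\Big)^{1/2}\Big(\sum_iw_i\norm{Bu_i}^2\Big)^{1/2}\le\Big(\sum_i\frac{t_i^2}{w_i}\Big)^{1/2}\norm B_F.\qedhere
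\]
\end{proof}

\subsection{Problem's Properties}
The first assumption below is always in force. The second is used only where stated.

\begin{assumption}\label{ass:1}
The function $g$ is convex and has an $L$-Lipschitz gradient, with $L>0$. The set $X$ is nonempty, compact and convex, and $r\ge1$.
\end{assumption}
\begin{assumption}\label{ass:2}
The function $g$ is $\sigma$-strongly convex.
\end{assumption}

If $r=0$, then $f$ is affine on $X$ and one oracle call solves the problem. In \cite{BS} the Lipschitz condition is placed on $\nabla f$. That case is covered by restricting $g$ to the image of $E$, where $g(y)=f(E^+y)-\ip b{E^+y}$ and $E^+$ is the pseudoinverse.

The descent lemma for $g$ gives
\begin{equation}\label{eq:descent}
f(z')\le f(z)+\ip{\nabla f(z)}{z'-z}+\frac L2\norm{E(z'-z)}^2\qquad(z,z'\in\R^n).
\end{equation}
The analysis in \cite{BS} covers exact line search and an adaptive stepsize together. In the same spirit, we allow two models of $f$ at a point $x$:
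\begin{equation}\label{eq:model}
\varphi_x(z)=\begin{cases}
f(z)&\text{exact model},\\
f(x)+\ip{\nabla f(x)}{z-x}+\frac L2\norm{E(z-x)}^2&\text{adaptive model}.
\end{cases}
\end{equation}
Each model is convex, majorizes $f$, agrees with $f$ at $x$, and satisfies \eqref{eq:descent} in place of $f$. The adaptive model is used only under Assumption~\ref{ass:2}. We set $\bar\kappa=0$ for the exact model and $\bar\kappa=\kappa$ for the adaptive one.

\begin{lemma}\label{lem:gap}
Let $x,\bar x\in X$ and $G=\max_{z\in X}\ip{\nabla\varphi_x(\bar x)}{\bar x-z}$. Then
\[
\varphi_x(\bar x)-f^*\le G+\bar\kappa\,\frac L2\norm{E(\bar x-x)}^2.
\]
\end{lemma}
\begin{proof}
For the exact model this is convexity. For the adaptive model, let $x^*$ be optimal, and put $y=E(x^*-x)$ and $\bar y=E(\bar x-x)$. Expanding the model at $\bar x$ gives $\varphi_x(x^*)\ge\varphi_x(\bar x)-G+\frac L2\norm{y-\bar y}^2$. Strong convexity gives $f^*\ge\varphi_x(x^*)-\frac{L-\sigma}2\norm y^2$. Hence
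\[
\varphi_x(\bar x)-f^*\le G+L\ip{\bar y}y-\frac\sigma2\norm y^2\le G+\frac{L^2}{2\sigma}\norm{\bar y}^2.\qedhere
\]
\end{proof}

\subsection{Conditional Gradient and Linear Oracles}\label{sec:CG}
A \emph{linear oracle} $\Or$ maps each $c\in\R^n$ to a minimizer of $\ip c\cdot$ over $X$. As in \cite{BS}, it is a \emph{vertex linear oracle} if $X$ is a polytope and every answer is a vertex. A single call makes the initial error independent of $b$.

\begin{lemma}\label{lem:start}
If $x^0\in X$ and $x^1=\Or(\nabla f(x^0))$, then $f(x^1)-f^*\le\frac L2\norm{E(x^1-x^0)}^2$.
\end{lemma}
\begin{proof}
By convexity, $f(x^0)+\ip{\nabla f(x^0)}{x^1-x^0}\le f^*$. Now use \eqref{eq:descent}.
\end{proof}

An ASCG iteration moves either toward the vertex $\Or(\nabla f(x^k))$ or away from one vertex of the current representation. The following example shows that these directions cannot give a linear rate that is uniform in $b$.

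Fix $K\ge2$ and $\tau=1/(32K)$. Minimize $f(y,z)=\frac12y^2-\tau z$ over the triangle with vertices $(-1,0)$, $(1,0)$ and $(1,1)$, starting at $x^1=(1,0)$. Both stepsize rules of \cite{BS} give $x^2=(0,0)$. Suppose that $|y^k|\le2\tau$. A line through $x^k$ and a vertex has slope at most $2$ in absolute value, so $f$ is minimized on it at a point with $|y|\le2\tau$. The next iterate lies between $x^k$ and this point. Thus $|y^{k+1}|\le2\tau$ and $|z^{k+1}-z^k|\le8\tau$. By induction $z^K\le\frac14$. Since $f^*\le f(0,\frac12)=-\tau/2$, we obtain
\[
f(x^K)-f^*\ge\frac\tau4=\frac1{128K},
\]
although $r=L=\sigma=1$ and $D_E=2$.

\section{Volumetric Away Steps Conditional Gradient}
The method lowers $f$ while keeping the weights spread over the atoms, and a parameter $\beta>0$ sets the balance between the two aims. The main point is that a new atom can increase the spread by an absolute constant while $Ex$ hardly moves, however small the available decrease in $f$ may be. The spread is bounded by a multiple of $r$ times a logarithm, and this limits the number of such steps.

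\subsection{The Spread of a Representation}\label{sec:spread}
For $\beta>0$ and $v\in X$, put
\[
y_v=\sqrt{L/\beta}\,Ev,\qquad a_v=\begin{pmatrix}1\\y_v\end{pmatrix}\in\R^{m+1},\qquad
P=\begin{pmatrix}0&0\\0&I_m\end{pmatrix},\qquad\Delta=D_E\sqrt{L/\beta}.
\]

\begin{defin}[Spread]
The {\bf spread} of a representation $(U,\mu)$ at scale $\beta$ is $\Lambda_\beta(\mu)=\inf_{Q\succ0}H_\beta(\mu,Q)$, where
\[
H_\beta(\mu,Q)=\sum_{v\in U}\mu_v\sqrt{a_v^TQ^{-1}a_v}+\frac12\tr(PQ^{-1})+\frac12\log\det Q-1-\frac m2.
\]
\end{defin}

For an affine subspace $\mathcal A\subseteq\R^m$ we write
\[
\varrho(\mathcal A)=\sqrt{L/\beta}\,\sum_{v\in U}\mu_v\,d(Ev,\mathcal A).
\]
If $\mathcal A$ meets $EX$, then $\varrho(\mathcal A)\le\Delta$.

\begin{lemma}\label{lem:spread}
(a) $\Lambda_\beta(\mu)$ is nonnegative and nonincreasing in $\beta$.

(b) If $\mathcal A$ meets $EX$ and $s\ge\max\{1,\dim\mathcal A\}$, then $\Lambda_\beta(\mu)\le2s\log(1+\Delta/s)+\varrho(\mathcal A)$.
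\end{lemma}
\begin{proof}
The positive definite matrices $Q^{-1}$ are exactly the products $T^TT$ with $T=\left(\begin{smallmatrix}\alpha&0\\c&B\end{smallmatrix}\right)$, $\alpha>0$, $c\in\R^m$ and $B\succ0$. If $t_1,\dots,t_m$ are the eigenvalues of $B$, then
\begin{equation}\label{eq:param}
H_\beta(\mu,Q)=\sum_v\mu_v\sqrt{\alpha^2+\norm{c+By_v}^2}-1-\log\alpha+\sum_{i=1}^m\chi(t_i),
\end{equation}
where $\chi(t)=\frac12(t^2-1)-\log t$. The function $\chi$ is nonnegative, decreases on $(0,1]$, and vanishes at $1$.

(a) Nonnegativity follows from $\alpha-1-\log\alpha\ge0$. Let $\beta'=\beta/\theta^2$ with $\theta>1$, and take any triple $(\alpha,c,B)$ at scale $\beta'$. Let $C$ have the eigenvectors of $B$ and the eigenvalues $\min\{1,1/(\theta t_i)\}$. At scale $\beta$, use the triple $(\alpha,Cc,\theta CB)$. We have $\norm{C(c+\theta By_v)}\le\norm{c+\theta By_v}$ and $\chi(\min\{\theta t_i,1\})\le\chi(t_i)$. Hence $\Lambda_\beta(\mu)\le\Lambda_{\beta'}(\mu)$.

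(b) Choose $z\in X$ with $Ez\in\mathcal A$, and put $t=s/(s+\Delta)$. Let $B$ act as $tI$ on the linear space parallel to $\mathcal A$ and as $I$ on its orthogonal complement. Take $\alpha=1$ and $c=-By_z$. Then $\norm{c+By_v}\le t\Delta+\sqrt{L/\beta}\,d(Ev,\mathcal A)$, so \eqref{eq:param} is at most $t\Delta+\varrho(\mathcal A)-s\log t$. Finally, $t\Delta\le s\log(1+\Delta/s)=-s\log t$.
\end{proof}

The method never evaluates the spread. It only needs an approximate solution of the stationarity equation in $Q$. Given $Q\succ0$, put $\ell_v=(a_v^TQ^{-1}a_v)^{1/2}$ for $v\in X$. Let $\hat a_v=Q^{-1/2}a_v/\ell_v$, which is a unit vector, and let $\hat P=Q^{-1/2}PQ^{-1/2}$. Define
\[
M(\mu)=P+\sum_v\frac{\mu_v}{\ell_v}a_va_v^T,\qquad
S(\mu)=Q^{-1/2}M(\mu)Q^{-1/2}=\hat P+\sum_v\mu_v\ell_v\,\hat a_v\hat a_v^T.
\]

\begin{defin}[Balanced Matrix]
Let $\eta=10^{-3}$. A matrix $Q\succ0$ is {\bf balanced} for $(U,\mu,\beta)$ if $S(\mu)\preceq I$ and $\norm{I-S(\mu)}_F\le\eta$.
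\end{defin}

A balanced matrix always exists, and Appendix~\ref{app} shows how to compute one. With a balanced $Q$ we associate the \emph{leverages} $w_v$, their sum $W$, and a Euclidean norm on $\R^U$:
\[
w_v=\mu_v\ell_v,\qquad W=\sum_{v\in U}w_v,\qquad\norm d_\mu^2=\sum_{v\in U}\frac{\ell_v}{\mu_v}d_v^2.
\]
Note that $\norm\mu_\mu=\sqrt W$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:matrix}(c) give, for $d\in\R^U$,
\begin{equation}\label{eq:norms}
\Big|\sum_v\ell_vd_v\Big|\le\sqrt W\,\norm d_\mu,\qquad\norm{S(\mu+d)-S(\mu)}_F\le\norm d_\mu.
\end{equation}

\begin{lemma}\label{lem:W}
If $Q$ is balanced, then $1-\eta\le W\le\dim\mathcal A+1+\varrho(\mathcal A)$ for every affine subspace $\mathcal A\subseteq\R^m$. In particular, $W\le1+\min\{r,\Delta\}$.
\end{lemma}
\begin{proof}
The number $W$ is the trace of $S(\mu)-\hat P\succeq0$. It is therefore at least the Rayleigh quotient of this matrix at $Q^{1/2}e_1$, which is $M(\mu)_{11}/Q_{11}\ge1-\eta$.

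Let $\mathcal K$ be the span of the vectors $(1,\sqrt{L/\beta}\,y)$ with $y\in\mathcal A$, and let $\Pi$ be the orthogonal projector onto $Q^{-1/2}\mathcal K$. Since $S(\mu)\preceq I$,
\[
\sum_vw_v\norm{\Pi\hat a_v}^2\le\tr\Pi=\dim\mathcal A+1.
\]
Each $a_v$ is the sum of a vector in $\mathcal K$ and a vector $n_v=Pn_v$ of norm $\sqrt{L/\beta}\,d(Ev,\mathcal A)$. From $\hat P\preceq I$ we get $\norm{Q^{-1/2}P}\le1$, so
\[
\norm{(I-\Pi)\hat a_v}^2\le\norm{(I-\Pi)\hat a_v}\le\norm{n_v}/\ell_v.
\]
Multiplying by $w_v$, summing, and adding the previous bound proves the upper estimate. For the last claim, let $\mathcal A$ be the affine hull of $EX$ or a single point of $EX$.
\end{proof}

The next lemma says that the spread is close to its linearization on a neighborhood of constant size. The size is measured in the norm $\norm\cdot_\mu$, and this is why the geometry of $X$ does not enter.

\begin{lemma}\label{lem:key}
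Let $Q$ be balanced for $(U,\mu,\beta)$. Let $\mu'=\mu+d+\gamma e_p$ be nonnegative with sum one, where $d\in\R^U$, $p\in X$ and $\gamma\ge0$. If $\eta+\norm d_\mu+\gamma\ell_p\le t\le\frac13$, then
\[
\Lambda_\beta(\mu')\ge\Lambda_\beta(\mu)+\sum_{v\in U}\ell_vd_v+\gamma\ell_p-\frac23t^2.
\]
\end{lemma}
\begin{proof}
Let $S'=S(\mu')$, formed with the same $Q$. By \eqref{eq:norms}, $\norm{S'-I}_F\le t$, so $S'\succ0$. Take any $Q'\succ0$ and put $Y=(Q^{1/2}Q'^{-1}Q^{1/2})^{1/2}$. Then
\begin{align*}
(a_v^TQ'^{-1}a_v)^{1/2}&=\ell_v\norm{Y\hat a_v}\ge\ell_v\,\hat a_v^TY\hat a_v,\\
\tfrac12\tr(PQ'^{-1})&=\tfrac12\tr(\hat PY^2)\ge\tr(\hat PY)-\tfrac12\tr\hat P,\\
\tfrac12\log\det Q'&=\tfrac12\log\det Q-\log\det Y,
\end{align*}
where the second line uses $Y^2\succeq2Y-I$. These relations and Lemma~\ref{lem:matrix}(a),(b) yield
\begin{align*}
H_\beta(\mu',Q')-H_\beta(\mu',Q)&\ge\tr(S'Y)-\log\det Y-\tr S'\\
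&\ge m+1+\log\det S'-\tr S'\ge-\tfrac23t^2.
\end{align*}
Moreover, $H_\beta(\mu',Q)=H_\beta(\mu,Q)+\sum_v\ell_vd_v+\gamma\ell_p$ and $H_\beta(\mu,Q)\ge\Lambda_\beta(\mu)$. Taking the infimum over $Q'$ completes the proof.
\end{proof}

\subsection{The VASCG Method}\label{sec:method}
The method takes three kinds of steps. An \emph{away step} shifts weight among the current atoms and makes no oracle call. Unlike an ASCG away step, it may take weight from several atoms at once. A \emph{forward step} gives weight to the answer of the oracle. A \emph{null step} reduces $\beta$. We write $Z=\{h\in\R^U:\sum_vh_v=0\}$.

\begin{framed}
\noindent\underline{\bf Volumetric Away Step Conditional Gradient algorithm (VASCG)}\\[2pt]
Input: A linear oracle $\Or$, a point $x^0\in X$, the constant $L$, and a model from \eqref{eq:model}.\\
Initialize: $x^1=\Or(\nabla f(x^0))$, $U^1=\{x^1\}$, $\mu^1=e_{x^1}$ and $\beta_1=L\norm{E(x^1-x^0)}^2$. If $\beta_1=0$, stop ($x^1$ is optimal by Lemma~\ref{lem:start}).\\
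For $k=1,2,\ldots$, with $(x,U,\mu,\beta)=(x^k,U^k,\mu^k,\beta_k)$:
\begin{enumerate}
\item Compute a balanced matrix $Q$ for $(U,\mu,\beta)$.
\item Let $h$ be the minimizer over $Z$ of
\[
\Theta(h)=\frac{\varphi_x(x+\sum_vh_vv)-f(x)}\beta-\sum_v\ell_vh_v+\norm h_\mu^2.
\]
Set $\bar\mu=\mu+h$ and $\bar x=\sum_v\bar\mu_vv$.
\item If $\Theta(h)\le-\frac1{400}$ or $\min_{v\in U}\bar\mu_v\le0$ (away step), set $\beta_{k+1}=\beta$ and $\mu^{k+1}=\mu+\alpha h$, where $\alpha$ is the largest number in $(0,1]$ with $\alpha\norm h_\mu\le\frac14$ and $\mu+\alpha h\ge0$.
\item Otherwise, compute $c=\nabla\varphi_x(\bar x)$, $p=\Or(c)$ and $G=\ip c{\bar x-p}$.
\begin{enumerate}
\item If $G\le\frac54\beta W$ (null step), set $\beta_{k+1}=\beta/4$ and $\mu^{k+1}=\mu$.
\item Else (forward step), set $\beta_{k+1}=\beta$ and obtain $\mu^{k+1}$ from the WE procedure.
\end{enumerate}
\item Let $U^{k+1}$ be the support of $\mu^{k+1}$, and set $x^{k+1}=\sum_v\mu^{k+1}_vv$.
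\end{enumerate}
\end{framed}

In a forward step, the weight given to $p$ is collected from the old atoms in a way that nearly cancels the change in $Ex$. This is a damped form of the Carath\'eodory pivots that are used in \cite{BS,WBP} to shorten a representation.

\begin{framed}
\noindent\underline{\bf Weight Exchange (WE) Procedure}\\[2pt]
Input: $U$, $\mu$, $\bar\mu$, $Q$ and $p$. Output: $\mu^{k+1}$.
\begin{enumerate}
\item If some atom has leverage at most $\frac1{400}$, choose one such atom $u$ and set $U'=U\setminus\{u\}$. Otherwise set $U'=U$.
\item Set $\tilde\mu_v=\min\{\mu_v,\bar\mu_v\}$ for $v\in U'$, and $\tilde\mu_v=0$ elsewhere.
\item Set $\gamma=1/(10\ell_p)$, $\;z=\gamma a_p-\sum_{v\in U\setminus U'}\bar\mu_va_v\;$ and $\;\xi=M(\tilde\mu)^{-1}z$.
\item Set $d_v=-\tilde\mu_v\ip{a_v}\xi/\ell_v$ for $v\in U'$, and $d_v=-\bar\mu_v$ for $v\in U\setminus U'$.
\item Return $\mu^{k+1}=\bar\mu+d+\gamma e_p$.
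\end{enumerate}
\end{framed}

Every atom is an answer of the oracle, so a vertex linear oracle produces vertex representations. In step 4 we have $\bar\mu>0$, so $\bar x$ lies in the convex hull of $U$. With the exact model $c=\nabla f(\bar x)$, and the method is hull-based.

\begin{remark}\label{rem:inexact}
With the exact model, step 2 need not be solved exactly. The analysis uses only that $h\in Z$, that $\Theta(h)\le0$, and that
\begin{equation}\label{eq:inexact}
\Theta(h)\le-\tfrac1{400}\qquad\text{or}\qquad|\ip{\nabla\Theta(h)}d|\le\eta\norm d_\mu\ \text{ for all }d\in Z.
\end{equation}
\end{remark}

\subsection{Rate of Convergence Analysis}\label{sec:rate}
We follow the potential
\[
\Psi_k=\frac{f(x^k)-f^*}{\beta_k}-\Lambda_{\beta_k}(\mu^k)+\frac{|U^k|-1}{400}.
\]
In the next three lemmas we use the notation of iteration $k$, and $\Gamma$ denotes the change in the first two terms of $\Psi_k$ during that iteration.

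Since $\Theta-\norm\cdot_\mu^2$ is convex, $0=\Theta(0)\ge\Theta(h)-\ip{\nabla\Theta(h)}h+\norm h_\mu^2$. If $\Theta(h)>-\frac1{400}$, then \eqref{eq:inexact} gives $\norm h_\mu^2-\eta\norm h_\mu<\frac1{400}$. Therefore
\begin{equation}\label{eq:hsmall}
\Theta(h)>-\tfrac1{400}\quad\Longrightarrow\quad\norm h_\mu\le0.051.
\end{equation}

\begin{lemma}\label{lem:away}
An away step satisfies $\Psi_{k+1}\le\Psi_k-\frac1{401}$.
\end{lemma}
\begin{proof}
The model is convex and majorizes $f$, so $f(x^{k+1})-f(x)\le\alpha(\varphi_x(\bar x)-f(x))$. Apply Lemma~\ref{lem:key} with $d=\alpha h$ and $\gamma=0$, and use $\frac23(\eta+t)^2\le2\eta^2+t^2$. This gives
\[
\Gamma\le\alpha\big(\Theta(h)-\norm h_\mu^2\big)+\tfrac23\big(\eta+\alpha\norm h_\mu\big)^2
\le\alpha\Theta(h)-(1-\alpha)\,\alpha\norm h_\mu^2+2\eta^2.
\]
If an atom is dropped, then $\Gamma\le2\eta^2$ and the third term of $\Psi_k$ falls by at least $\frac1{400}$.

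Suppose that no atom is dropped. Then $\alpha=1$ or $\alpha\norm h_\mu=\frac14$. Also $\Theta(h)\le-\frac1{400}$, since otherwise \eqref{eq:hsmall} would give $\alpha=1$ and $\bar\mu>0$, and no away step would have been taken. If $\alpha<1$, then $\alpha\norm h_\mu^2\ge\frac1{16}$. Hence $\Gamma\le-\frac\alpha{400}-\frac{1-\alpha}{16}+2\eta^2\le-\frac1{400}+2\eta^2$.

In both cases $\Psi_{k+1}-\Psi_k\le-\frac1{400}+2\eta^2\le-\frac1{401}$.
\end{proof}

\begin{lemma}\label{lem:forward}
In a forward step, the WE procedure is well defined and returns nonnegative weights with sum one. Moreover, $\Psi_{k+1}\le\Psi_k-\frac1{401}$.
\end{lemma}
\begin{proof}
By \eqref{eq:hsmall}, $\norm h_\mu\le0.051$. Terms involving $u$ below are absent when $U'=U$.

\emph{Size of the exchange.} We have $\norm{\tilde\mu-\mu}_\mu^2\le\norm h_\mu^2+w_u\le0.072^2$. By \eqref{eq:norms}, $S(\tilde\mu)\succeq0.9I$, that is, $M(\tilde\mu)\succeq0.9Q$. Thus $\xi$ is well defined. Next,
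\begin{equation}\label{eq:u}
\sqrt{\ell_u/\mu_u}\;\bar\mu_u\le\sqrt{w_u}+\norm h_\mu\le0.101,\qquad\ell_u\bar\mu_u\le0.101\sqrt{w_u}\le0.006.
\end{equation}
Hence $\norm{Q^{-1/2}z}\le\gamma\ell_p+\ell_u\bar\mu_u\le0.106$, and
\begin{equation}\label{eq:energy}
\sum_{v\in U'}\frac{\ell_v}{\tilde\mu_v}d_v^2+\norm{P\xi}^2=\xi^TM(\tilde\mu)\xi=z^TM(\tilde\mu)^{-1}z\le\frac{0.106^2}{0.9}\le0.0125.
\end{equation}
Since $\tilde\mu\le\mu$, \eqref{eq:u} and \eqref{eq:energy} give $\norm d_\mu^2\le0.0125+0.101^2\le0.151^2$.

\emph{Feasibility.} For $v\in U'$, the Cauchy--Schwarz inequality and \eqref{eq:energy} give $|\ip{a_v}\xi|\le\ell_v\sqrt{0.0125/0.9}<\ell_v$. Thus $|d_v|<\tilde\mu_v\le\bar\mu_v$, and $\mu^{k+1}\ge0$. Furthermore,
\[
\sum_{v\in U}d_va_v+\gamma a_p=z-(M(\tilde\mu)-P)\xi=P\xi.
\]
The first coordinate of this identity reads $\sum_vd_v+\gamma=0$, so the new weights have sum one. The remaining coordinates give
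\begin{equation}\label{eq:move}
\frac L\beta\norm{E(x^{k+1}-\bar x)}^2=\norm{P\xi}^2\le0.0125.
\end{equation}

\emph{First-order terms.} The partial derivatives of $\Theta$ at $h$ are $\ip cv/\beta-\ell_v+2\ell_vh_v/\mu_v$. By \eqref{eq:inexact}, the functional $d'\mapsto\sum_vd'_v(\ip cv/\beta-\ell_v)$ has norm at most $\eta+2\norm h_\mu\le0.103$ on $(Z,\norm\cdot_\mu)$. Extend it from $Z$ to $\R^U$ with the same norm. Two functionals that agree on $Z$ differ by a multiple of $\sum_vd'_v$. So there is $\nu\in\R$ such that the numbers $q_v=\ip cv/\beta+\nu$, $v\in X$, satisfy
\begin{equation}\label{eq:q}
\Big|\sum_{v\in U}d'_v(q_v-\ell_v)\Big|\le0.103\norm{d'}_\mu\qquad\text{for all }d'\in\R^U.
\end{equation}
Take $d'=\bar\mu$, and use \eqref{eq:norms} and $W\ge1-\eta$:
\[
\sum_v\bar\mu_vq_v\le(\sqrt W+0.103)\norm{\bar\mu}_\mu\le(\sqrt W+0.103)(\sqrt W+0.051)\le\tfrac54W.
\]
The step is not a null step, so $q_p=\sum_v\bar\mu_vq_v-G/\beta<0$.

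\emph{Change in the potential.} Use $f\le\varphi_x$, inequality \eqref{eq:descent} for $\varphi_x$ at $\bar x$, the identity $\sum_vd_v+\gamma=0$, and \eqref{eq:move}. Together with $\Theta(h)\le0$ and $q_p<0$, they give
\begin{align*}
\frac{f(x^{k+1})-f(x)}\beta&\le\frac{\varphi_x(\bar x)-f(x)}\beta+\sum_vd_vq_v+\gamma q_p+0.0063\\
&\le\sum_v\ell_vh_v+\sum_vd_vq_v+0.0063.
\end{align*}
Lemma~\ref{lem:key} applies to the direction $h+d$ with $t=0.001+0.051+0.151+0.1=0.303$, and yields
\[
\Lambda_\beta(\mu^{k+1})-\Lambda_\beta(\mu)\ge\sum_v\ell_v(h_v+d_v)+0.1-0.0613.
\]
Subtracting and using \eqref{eq:q}, we obtain
\[
\Gamma\le0.103\cdot0.151+0.0063-0.1+0.0613<-0.016.
\]
The third term of $\Psi_k$ grows by at most $\frac1{400}$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:null}
A null step satisfies
\[
\frac{f(x^k)-f^*}{\beta_k}\le\frac43W+\frac{\bar\kappa}{400}\qquad\text{and}\qquad\Psi_{k+1}\le\Psi_k+4W+\frac{3\bar\kappa}{400}.
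\]
\end{lemma}
\begin{proof}
By the definition of $\Theta$, \eqref{eq:norms}, \eqref{eq:hsmall} and $W\ge1-\eta$,
\[
\frac{f(x)-\varphi_x(\bar x)}\beta=-\Theta(h)-\sum_v\ell_vh_v+\norm h_\mu^2\le\frac1{400}+0.051\sqrt W+0.051^2\le0.06W.
\]
With the adaptive model, $\Theta$ is quadratic and $h$ minimizes it on $Z$, so
\[
\frac L{2\beta}\norm{E(\bar x-x)}^2+\norm h_\mu^2=\Theta(0)-\Theta(h)<\frac1{400}.
\]
For either model, Lemma~\ref{lem:gap} therefore gives $(\varphi_x(\bar x)-f^*)/\beta\le\frac54W+\frac{\bar\kappa}{400}$. This proves the first inequality. A null step multiplies the first term of $\Psi_k$ by $4$ and, by Lemma~\ref{lem:spread}(a), does not decrease the spread. This proves the second.
\end{proof}

Let $W_j$ and $\Delta_j$ be the values of $W$ and $\Delta$ at iteration $j$, and let $\mathcal N_k$ be the set of null iterations $j<k$. We have $\Delta_1\ge1$. The value of $\Delta_j$ doubles at each null step and is otherwise unchanged, so $|\mathcal N_k|\le\log_2\Delta_k$.

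\begin{cor}\label{cor:master}
For every $k\ge1$,
\[
\frac{f(x^k)-f^*}{\beta_k}+\frac k{401}\le0.51+\Lambda_{\beta_k}(\mu^k)+4.01\sum_{j\in\mathcal N_k}W_j+0.011\,\bar\kappa\log\Delta_k.
\]
\end{cor}
\begin{proof}
Lemmas~\ref{lem:start} and \ref{lem:spread}(a) give $\Psi_1\le\frac12$. By Lemmas~\ref{lem:away}--\ref{lem:null},
\[
\Psi_k\le\frac12-\frac{k-1}{401}+\sum_{j\in\mathcal N_k}\Big(4W_j+\frac1{401}+\frac{3\bar\kappa}{400}\Big).
\]
It remains to note that $\frac1{401}\le0.01W_j$ and $3/(400\log2)\le0.011$.
\end{proof}

The main result now follows from the bounds on the spread and on $W$.

\begin{theorem}\label{thm:main}
Let $\{x^k\}_{k\ge1}$ be generated by VASCG for problem \eqref{P}. Then, for every $k\ge1$, we have $|U^k|\le400(r+1)$ and the following bounds hold.
\begin{itemize}
\item[(a)] With the exact model,
\[
f(x^k)-f^*\le\frac{23LD_E^2}{r\,(e^{k/(10^4r)}-1)}.
\]
Equivalently, $f(x^k)-f^*\le\varepsilon$ whenever $k\ge10^4\,r\log\big(1+23LD_E^2/(r\varepsilon)\big)$.
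\item[(b)] With the adaptive model, under Assumption~\ref{ass:2},
\[
f(x^k)-f^*\le(46+\kappa)LD_E^2\exp\Big(-\frac k{10^4r+5\kappa}\Big).
\]
\end{itemize}
\end{theorem}
\begin{proof}
The set $U^k$ grows only in a forward step in which all leverages exceed $\frac1{400}$, and then it gains one atom. In that case $|U^k|<400W\le400(r+1)$ by Lemma~\ref{lem:W}. This proves the bound on $|U^k|$.

Put $\omega(t)=r\log(1+t/r)$. For $t\ge1$ we have $\log2\le\omega(t)\le\min\{t,\,r\log(2t)\}$. Since $\log(1+\theta/2)\ge\theta\log\frac32$ for $\theta\in[0,1]$, we also have
\[
\omega(2t)-\omega(t)=r\log\Big(1+\frac t{r+t}\Big)\ge r\log\Big(1+\frac{\min\{r,t\}}{2r}\Big)\ge0.4\min\{r,t\}.
\]
By Lemma~\ref{lem:W}, $W_j\le2\min\{r,\Delta_j\}\le5(\omega(2\Delta_j)-\omega(\Delta_j))$. The sum over $\mathcal N_k$ telescopes, so $\sum_{j\in\mathcal N_k}W_j\le5\omega(\Delta_k)$. Lemma~\ref{lem:spread}(b), applied to the affine hull of $EX$, gives $\Lambda_{\beta_k}(\mu^k)\le2\omega(\Delta_k)$. Corollary~\ref{cor:master} thus implies
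\begin{equation}\label{eq:both}
\frac{f(x^k)-f^*}{\beta_k}+\frac k{401}\le23\,\omega(\Delta_k)+0.011\,\bar\kappa\log\Delta_k.
\end{equation}
Both terms on the left are nonnegative, so each is bounded by the right-hand side. For the first term, $\beta_k=LD_E^2/\Delta_k^2$ gives
\begin{equation}\label{eq:err}
f(x^k)-f^*\le\frac{(23+0.011\bar\kappa)LD_E^2}{\Delta_k}.
\end{equation}
For the second term, in case (a) we get $k\le10^4\omega(\Delta_k)$, that is, $\Delta_k\ge r(e^{k/(10^4r)}-1)$. In case (b) we get $k\le(10^4r+5\kappa)\log(2\Delta_k)$. Substituting these lower bounds on $\Delta_k$ into \eqref{eq:err} completes the proof.
\end{proof}

Since $r(e^{k/(10^4r)}-1)\ge k/10^4$, part (a) contains the dimension-free $O(LD_E^2/k)$ rate of CG. On polytopes, the same method also has a dimension-free linear rate.

\begin{theorem}\label{thm:face}
Let $X$ be a polytope with vertex set $V$, let $x^*$ be optimal, and let $F$ be the face of $X$ on which $\ip{\nabla f(x^*)}\cdot$ is minimal. Put
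\[
s=\max\{1,\dim EF\},\qquad\delta=\min_{v\in V\setminus F}\ip{\nabla f(x^*)}{v-x^*},\qquad R=\frac{LD_E^2}\delta,
\]
with $R=0$ if $F=X$. Then VASCG with the exact model and a vertex linear oracle satisfies, for every $k\ge1$,
\[
f(x^k)-f^*\le46LD_E^2\exp\Big(-\frac{k-3\cdot10^4R}{10^4s}\Big).
\]
\end{theorem}
\begin{proof}
Let $\mathcal A$ be the affine hull of $EF$, and let $\varrho_j$ be the value of $\varrho(\mathcal A)$ at iteration $j$. By convexity, the atoms outside $F$ have total weight at most $(f(x^j)-f^*)/\delta$. Hence
\begin{equation}\label{eq:rho}
\varrho_j\le\Delta_j\sum_{v\notin F}\mu^j_v\le\min\Big\{\Delta_j,\ \frac R{\Delta_j}\cdot\frac{f(x^j)-f^*}{\beta_j}\Big\}.
\end{equation}
At a null step with $\Delta_j\ge4R$, Lemmas~\ref{lem:W} and \ref{lem:null} give $W_j\le s+1+W_j/3$, so $W_j\le3s$. At the other null steps $W_j\le2\Delta_j<8R$. As $\Delta_j$ doubles each time, these steps contribute at most $16R$ in total. Thus
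\[
\sum_{j\in\mathcal N_k}W_j\le16R+3s\log_2\Delta_k.
\]
By Lemma~\ref{lem:spread}(b) and \eqref{eq:rho},
\[
\Lambda_{\beta_k}(\mu^k)\le2s\log(2\Delta_k)+4R+\frac{f(x^k)-f^*}{4\beta_k}.
\]
Corollary~\ref{cor:master} now gives $k/401\le69R+20s\log(2\Delta_k)$. Hence $k\le3\cdot10^4R+10^4s\log(2\Delta_k)$, and the result follows from \eqref{eq:err}.
\end{proof}

The method needs no knowledge of $r$, $s$, $\delta$ or $D_E$. Under strict complementarity, $F$ is the optimal face of \cite{G20}. Theorem~\ref{thm:face} and the bound of \cite{G26} do not imply one another. The latter has no term like $R$, but it requires quadratic growth and a face-constrained oracle, and it depends on the smallest positive slack of a vertex.

\subsection{Examples Showing That the Rate Is Optimal}\label{sec:lower}
The $O(1/k)$ rate is known to be optimal while $k$ is smaller than the dimension \cite{Jaggi,Lan}. The examples below cover all $k$. They adapt the resisting-oracle argument of nonsmooth optimization \cite{NY,BGP} to vertex linear oracles.

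\begin{theorem}\label{thm:lower}
Let $r,K\ge1$, and let $f(y,z)=\frac12\norm y^2+z$ on $\R^r\times\R$, so that $E(y,z)=y$ and $L=\sigma=1$. Consider a deterministic method that knows $f$ and accesses $X$ only through at most $K$ arbitrary calls to a vertex linear oracle. There are a polytope $X$, with $\dim EX=r$ and $D_E=1$, and a vertex linear oracle for it, such that the output $\hat x$ is infeasible or satisfies
\[
f(\hat x)-f^*\ge\frac{100^{-\lceil K/r\rceil}}{32r}.
\]
\end{theorem}
\begin{proof}
\emph{The polytopes.} Let $J=\lceil K/r\rceil+1$ and $t_i=10^{1-i}/(4r)$. Given sign vectors $s^1,\dots,s^J\in\{-1,1\}^r$, define
\[
o^0=0,\quad o^i=o^{i-1}+t_is^i,\qquad c_1=0,\quad c_{i+1}=c_i-t_i\ip{o^i}{s^i}-0.7rt_i^2.
\]
For $i=1,\dots,J$, the points of \emph{level} $i$ are
\[
v(i,j,\pm)=\big(o^{i-1}\pm2rt_ie_j,\ c_i\mp2rt_io^i_j\big),\qquad j=1,\dots,r.
\]
Such a point depends only on $s^1,\dots,s^{i-1}$ and $s^i_j$. Let $X$ be the convex hull of all levels and of the \emph{top points} $(\pm\frac12e_j,1)$.

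We have $\norm{o^i}_1\le r\sum_lt_l\le\frac5{18}$. It follows that every level point has $\norm y_1\le\frac12$ and $z<1$. So $EX$ is the $\ell_1$ ball of radius $\frac12$, and the top points are vertices. A query whose last coordinate is nonpositive can be answered by a top point, whatever the signs are. Every other query is a positive multiple of some $(\pi,1)$. No top point is optimal for such a query, because each lies directly above a point of level $1$.

Put $d_i=\norm{\pi-o^i}_\infty$. The minimum of $\ip{(\pi,1)}\cdot$ over level $i$ is $\psi_i=\ip\pi{o^{i-1}}+c_i-2rt_id_i$, and
\[
\psi_{i+1}-\psi_i=t_i\ip{\pi-o^i}{s^i}+rt_i(2d_i-0.2d_{i+1}-0.7t_i).
\]
Since $|\ip{\pi-o^i}{s^i}|\le rd_i$ and $|d_{i+1}-d_i|\le0.1t_i$, we obtain
\[
rt_i(0.8d_i-0.72t_i)\le\psi_{i+1}-\psi_i\le rt_i(3d_i-0.7t_i).
\]
If $d_i\ge t_i$, then $d_{i+1}\ge t_{i+1}$. If $d_i\le t_i$, then $d_{i-1}\le0.2t_{i-1}$. By induction,
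\begin{equation}\label{eq:levels}
d_i\ge t_i\ \Rightarrow\ \psi_i<\psi_l\ \text{ for all }l>i,\qquad\quad
d_i\le t_i\ \Rightarrow\ \psi_i<\psi_l\ \text{ for all }l<i.
\end{equation}
In particular, $v(i,j,\pm)$ is the unique minimizer for $\pi=o^i\mp t_ie_j$, so it is a vertex of $X$.

For $\pi=o^J$, all points of level $J$ are minimizers. Since $\norm{o^J-o^{J-1}}_1=rt_J$, some convex combination of them has the form $x^*=(o^J,z^*)$. As $\nabla f(x^*)=(o^J,1)$, this point is optimal, and
\begin{equation}\label{eq:growth}
f(y,z)-f^*\ge\tfrac12\norm{y-o^J}^2\qquad\text{for all }(y,z)\in X.
\end{equation}

\emph{The oracle.} We fix one sign for each new query $(\pi,1)$, and repeat the earlier answer to a repeated query. Let $i$ be the first level that has unfixed signs. Among its unfixed coordinates, choose $j$ maximizing $|\pi_j-o^{i-1}_j|$, and fix $s^i_j$ so that $|\pi_j-o^i_j|=|\pi_j-o^{i-1}_j|+t_i$. However the remaining signs are chosen, $d_i\ge t_i$, and the maximum defining $d_i$ is attained at a fixed coordinate. By \eqref{eq:levels}, the best of the level points determined so far is then a minimizer over $X$. We return that point.

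After at most $K\le r(J-1)$ queries, no entry of $s^J$ is fixed. Let $\hat x=(\hat y,\hat z)$ be the output. Complete $s^1,\dots,s^{J-1}$ arbitrarily, and choose $s^J$ so that $|\hat y_j-o^J_j|\ge t_J$ for all $j$. If $\hat x\in X$, then \eqref{eq:growth} gives $f(\hat x)-f^*\ge rt_J^2/2$, which is the stated bound.
\end{proof}

Suppose that $K\ge1$ calls guarantee accuracy $\varepsilon$ on all instances with $\dim EX\le r$ and $L=D_E=1$. If $K\le r$, the theorem in dimension $K$ gives $K\ge1/(3200\varepsilon)$. If $K\ge r$, it gives $1+1/(3200r\varepsilon)\le1+100^{K/r}\le e^{5K/r}$. In both cases, after rescaling to general $L$ and $D_E$,
\[
K\ge\frac r5\log\Big(1+\frac{LD_E^2}{3200\,r\varepsilon}\Big).
\]
VASCG computes $x^k$ with at most $k$ calls. By Theorem~\ref{thm:main}(a), the deterministic linear-oracle complexity of \eqref{P} is therefore of exact order $r\log(1+LD_E^2/(r\varepsilon))$, uniformly in $r\ge1$ and $0<\varepsilon\le LD_E^2$.

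\begin{thebibliography}{99}\small
\bibitem{BS} A. Beck and S. Shtern. Linearly convergent away-step conditional gradient for non-strongly convex functions. arXiv:1504.05002, 2015; \emph{Math. Program.} 164, 2017.
\bibitem{BGP} G. Braun, C. Guzm\'an and S. Pokutta. Lower bounds on the oracle complexity of nonsmooth convex optimization via information theory. \emph{IEEE Trans. Inform. Theory} 63, 2017.
\bibitem{CP} M. B. Cohen and R. Peng. $\ell_p$ row sampling by Lewis weights. \emph{STOC}, 2015.
\bibitem{DMPW} A. Deza, D. Mart\'inez-Rubio, J. Pe\~na and E. Wirth. Facial distance and diameter. arXiv:2609.32440, 2026.
\bibitem{FW} M. Frank and P. Wolfe. An algorithm for quadratic programming. \emph{Naval Res. Logist. Quart.} 3, 1956.
\bibitem{G20} D. Garber. Revisiting Frank--Wolfe for polytopes: strict complementarity and sparsity. arXiv:2006.00558, 2020.
\bibitem{G25} D. Garber. Accelerated Frank--Wolfe algorithms: complementarity conditions and sparsity. arXiv:2511.02821, 2025.
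\bibitem{G26} D. Garber. Revisiting decomposition-invariant conditional gradient methods for polytopes. arXiv:2608.01243, 2026.
\bibitem{GH} D. Garber and E. Hazan. A linearly convergent variant of the conditional gradient algorithm under strong convexity, with applications to online and stochastic optimization. \emph{SIAM J. Optim.} 26, 2016.
\bibitem{Gladin} E. Gladin. Dimension-adaptive accuracy certificates for convex optimization. arXiv:2610.11448, 2026.
\bibitem{GGD} E. Gladin, A. Gasnikov and P. Dvurechensky. Accuracy certificates for convex minimization with inexact oracle. arXiv:2310.00523, 2023.
\bibitem{GM} J. Gu\'elat and P. Marcotte. Some comments on Wolfe's `away step'. \emph{Math. Program.} 35, 1986.
\bibitem{Jaggi} M. Jaggi. Revisiting Frank--Wolfe: projection-free sparse convex optimization. \emph{ICML}, 2013.
\bibitem{LJ} S. Lacoste-Julien and M. Jaggi. On the global linear convergence of Frank--Wolfe optimization variants. \emph{NIPS}, 2015.
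\bibitem{Lan} G. Lan. The complexity of large-scale convex programming under a linear optimization oracle. arXiv:1309.5550, 2013.
\bibitem{LS} Y. T. Lee and A. Sidford. Path finding methods for linear programming. \emph{FOCS}, 2014.
\bibitem{LSW} Y. T. Lee, A. Sidford and S. C.-W. Wong. A faster cutting plane method and its implications for combinatorial and convex optimization. arXiv:1508.04874, 2015.
\bibitem{Lewis} D. R. Lewis. Finite dimensional subspaces of $L_p$. \emph{Studia Math.} 63, 1978.
\bibitem{NOR} A. Nemirovski, S. Onn and U. G. Rothblum. Accuracy certificates for computational problems with convex structure. \emph{Math. Oper. Res.} 35, 2010.
\bibitem{NY} A. Nemirovski and D. Yudin. \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.
\bibitem{PR} J. Pe\~na and D. Rodr\'iguez. Polytope conditioning and linear convergence of the Frank--Wolfe algorithm. \emph{Math. Oper. Res.} 44, 2019.
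\bibitem{PW} J. Pe\~na and E. Wirth. Calculus of the facial distance. arXiv:2608.28971, 2026.
\bibitem{Pok} S. Pokutta. Smoothness of the feasible set does not accelerate linear-oracle methods. arXiv:2611.39621, 2026.
\bibitem{RS} L. Rademacher and C. Shu. The smoothed complexity of Frank--Wolfe methods via conditioning of random matrices and polytopes. \emph{Math. Stat. Learn.} 5, 2022.
\bibitem{Vaidya} P. M. Vaidya. A new algorithm for minimizing convex functions over convex sets. \emph{Math. Program.} 73, 1996.
\bibitem{WBP} E. Wirth, M. Besan\c{c}on and S. Pokutta. The pivoting framework: Frank--Wolfe algorithms with active set size control. arXiv:2407.11760, 2024.
\bibitem{WPP} E. Wirth, J. Pe\~na and S. Pokutta. Fast convergence of Frank--Wolfe algorithms on polytopes. \emph{Math. Oper. Res.} 51, 2026.
\bibitem{Wolfe} P. Wolfe. Convergence theory in nonlinear programming. In \emph{Integer and Nonlinear Programming}. North-Holland, 1970.
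\end{thebibliography}

\appendix
\section{Implementation of an Iteration}\label{app}
This appendix shows how to carry out steps 1 and 2 of VASCG, neither of which calls the oracle. We store $Ev$ and $\ip bv$ with each atom, and recall that $|U|=O(r)$ and $r\le m$. By \eqref{eq:err}, $\Delta\le(23+\bar\kappa)LD_E^2/\varepsilon$ as long as $f(x^k)-f^*>\varepsilon$.

\medskip\noindent\emph{\underline{Computing a balanced matrix.}} We use the fixed-point iteration of \cite{CP}, with the extra term $P$:
\[
Q_0=P+\sum_v\mu_va_va_v^T,\qquad Q_{j+1}=\mathcal M(Q_j),\qquad
\mathcal M(Q)=P+\sum_v\frac{\mu_va_va_v^T}{(a_v^TQ^{-1}a_v)^{1/2}}.
\]
Let $\bar y$ and $\Sigma$ be the mean and covariance of the points $y_v$ under $\mu$. Taking a Schur complement shows that $Q_0\succ0$ and
\[
a_v^TQ_0^{-1}a_v=1+(y_v-\bar y)^T(I+\Sigma)^{-1}(y_v-\bar y)\in[1,1+\Delta^2].
\]
Hence $Q_0/(1+\Delta)\preceq Q_1\preceq Q_0$. The map $\mathcal M$ preserves the semidefinite order, and $\mathcal M(Q/\theta)\succeq\mathcal M(Q)/\sqrt\theta$ for $\theta\ge1$. By induction,
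\[
(1+\Delta)^{-2^{-j}}Q_j\preceq\mathcal M(Q_j)\preceq Q_j.
\]
So $Q_j$ is balanced once $2^j\ge\sqrt{m+1}\,\log(1+\Delta)/\eta$. Each pass costs $O(m^3)$ arithmetic operations. Since $Q_j\preceq Q_0$, the resulting matrix has $\ell_v\ge1$ for all $v\in U$.

\medskip\noindent\emph{\underline{Quadratic models.}} With the adaptive model, $\Theta$ is quadratic and step 2 is a linear system of order $O(r)$. The same holds with the exact model when $g$ is quadratic, as in the $\ell_1$-regularized least squares example of \cite{BS}. In these cases an iteration uses $O(m^3+mn)$ operations in addition to step 1, the gradient evaluation and the oracle call. For comparison, the representation reduction of \cite{BS} costs $O(n^2)$ operations. Our overhead is thus larger when $m$ is close to $n$, and smaller when $m$ is small.

\medskip\noindent\emph{\underline{The exact model by gradient steps.}} Let Assumption~\ref{ass:2} hold, and equip $Z$ with the Euclidean norm
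\[
|d|_Z^2=2\norm d_\mu^2+\frac L\beta\Big\|\sum_vd_vEv\Big\|^2.
\]
In this norm $\Theta$ is $1$-smooth and $(1/\kappa)$-strongly convex. Run the gradient method in this norm, with unit stepsize, from $h^0=0$. If $\Theta^*$ is the minimum of $\Theta$ on $Z$, then
\[
\Theta(h^j)\le0,\qquad\Theta(h^j)-\Theta^*\le(1-1/\kappa)^j\,|\Theta^*|.
\]
If $\Theta(h^1)\le-\frac1{400}$, then $h^1$ meets the requirements of Remark~\ref{rem:inexact}. Otherwise $|\Theta^*|\le\kappa/400$.

Since $\ell_v\ge1$, we have $\norm d_1^2\le\norm d_\mu^2\sum_v\mu_v/\ell_v\le\norm d_\mu^2$. Hence $|d|_Z^2\le(2+\Delta^2)\norm d_\mu^2$ on $Z$. By smoothness,
\[
|\ip{\nabla\Theta(h^j)}d|\le\sqrt{2(\Theta(h^j)-\Theta^*)(2+\Delta^2)}\;\norm d_\mu\qquad\text{for all }d\in Z.
\]
Thus \eqref{eq:inexact} holds after $O(\kappa\log(2\kappa\Delta))$ steps. In the setting of \cite{BS}, the hull-based method of Theorems~\ref{thm:main}(a) and \ref{thm:face} can therefore be run with values and gradients of $g$, linear algebra, and the vertex linear oracle of $X$.

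\end{document}
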